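# Three snapshots determine the fragmentation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the rate $\alpha x^\gamma$ and the kernel $\kappa$ of the fragmentation equation can be recovered from the size distribution at finitely many fixed times. If the first distribution has tails $O(e^{-x^p})$ with $p>\gamma$, then any two snapshots determine $(\alpha,\kappa)$ when $\gamma$ is known, and any three determine $(\alpha,\gamma,\kappa)$. The kernel may be an arbitrary measure. Both the tail exponent and the number of snapshots are sharp. For compactly supported data we give an exact reconstruction formula. It converges geometrically for every time gap and is Lipschitz stable. We also find the optimal stability exponent for the kernel itself, and we identify an arbitrary rate function together with the kernel from a monodisperse start.

## 1. The problem and the results

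Consider the fragmentation equation

$$\partial_t u(t,x)=-B(x)u(t,x)+\int_x^\infty \kappa\Big(\frac xy\Big)B(y)u(t,y)\frac{dy}{y}.$$

A *kernel* is a finite measure $\kappa\ge0$ on $(0,1)$ such that $\pi(dz)=z\kappa(dz)$ is a probability measure. A *model* is a triple $(\alpha,\gamma,\kappa)$ with $\alpha,\gamma>0$ and $B(x)=\alpha x^\gamma$.

We work with the mass distribution $m_t(dx)=x\,u(t,dx)$, which we call a *snapshot*. The first snapshot $m_0$ is a nonzero finite positive measure on $(0,\infty)$. The solution is the usual mass-conserving one: $m_t$ is the distribution at time $t$ of the process that jumps from $x$ to $xz$ at rate $B(x)$, with $z$ drawn from $\pi$. The bounded Lipschitz norm is $\|\nu\|_{BL}=\sup\{\int\varphi\,d\nu:|\varphi|\le1,\ \operatorname{Lip}\varphi\le1\}$.

Experiments on amyloid fibrils provide size distributions at a few times. Doumic, Escobedo and Tournus [1, §1.2] asked whether $(\alpha,\gamma,\kappa)$ can be recovered from such data.

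### Previous results

The existing theory, surveyed in [3], treats two limiting regimes.

* **Infinite time.** The asymptotic self-similar profile determines $(\alpha,\gamma,\kappa)$ among kernels that are continuous near $0$ and $1$ [1]. The authors describe the resulting inversion as severely ill-posed.
* **Vanishing time.** With $\alpha,\gamma$ known, [2] gives approximations with error $O(T)$ from two snapshots a time $T$ apart. They approximate $\kappa$ when the initial datum is close to a Dirac mass. They approximate its Mellin transform, and $\kappa$ under further smoothness, when the datum is $C^3$ with a nondegenerate right edge. Near a Dirac mass, with noise $\varepsilon$, the error bound is $C(T+\varepsilon/T)$, so at best of order $\sqrt\varepsilon$.

A linearized problem is treated in [4], and other observation schemes in [5, 6]. For a constant rate the problem reduces to decompounding [7], which is solved by taking a logarithm in transform variables. That reduction fails for $\gamma>0$. To my knowledge, no uniqueness theorem at finitely many fixed times was known for $\gamma>0$.

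### New results

**Theorem 1 (identifiability).** *Let $m_t$ and $\tilde m_t$ be the solutions for two models $(\alpha,\gamma,\kappa)$ and $(\tilde\alpha,\tilde\gamma,\tilde\kappa)$, with $m_0=\tilde m_0$. Assume one of the following.*

* **(H1)** *$\int e^{x^p}dm_0<\infty$ for some $p>\gamma$.*
* **(H2)** *$\int e^{cx^\gamma}dm_0<\infty$ for some $c>0$, and on some interval $(1-\delta,1)$ the measure $\tilde\kappa-\kappa$ has constant sign or a Hölder continuous density.*

*Then:*

1. *If $m_T=\tilde m_T$ for one $T>0$, and either $\gamma=\tilde\gamma$ or $m_0$ has unbounded support, the two models coincide.*
2. *If $m_T=\tilde m_T$ for two distinct times $T>0$, the two models coincide.*

Hypothesis (H1) covers every compactly supported datum and places no condition on the kernels. The moment condition in (H2) holds automatically once fragmentation has run for a positive time (see §2). Thus, **among kernels that are Hölder near $1$, any three snapshots of any finite-mass solution at positive times determine the model.**

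**Theorem 2 (sharpness).**

1. *Let $B(x)=x$, $u(0,x)=x^4e^{-x}$, and $T,\eta>0$. There is a kernel with density $\tilde\kappa\not\equiv2$, satisfying $\|\tilde\kappa-2\|_\infty<\eta$ and $\int\tilde\kappa=2$, that produces the same $m_T$ as the uniform kernel $\kappa\equiv2$.*
2. *Let $m_0=\delta_1$ and $\gamma\ne\tilde\gamma$. For all small $T>0$ there are models with exponents $\gamma$ and $\tilde\gamma$ that produce the same $m_T$.*

So $p>\gamma$ cannot be relaxed to tails of order $e^{-cx^\gamma}$ in (H1), and "Hölder" cannot be relaxed to "bounded" in (H2).

To state the reconstruction formula, put

$$M_t(s)=\int x^s\,dm_t,\qquad A_t(s)=\log\frac{M_0(s)}{M_t(s)},\qquad \phi(s)=\alpha\Big(1-\int z^{s+1}\kappa(dz)\Big).$$

The function $\phi$ determines $\alpha=\phi(\infty)$, and then $\kappa$. For $A\ge0$ and a positive continuous function $Q$ on $[0,1]$, define

$$\mathcal G_AQ(\tau)=1+(e^A-1)\frac{\int_0^\tau Q}{\int_0^1Q}.$$

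**Theorem 3 (exact reconstruction).** *Let $L=\sup\operatorname{supp}m_0<\infty$ and $T,s>0$. Put $a=\alpha L^\gamma$, $q=\tanh(aT/4)<1$, $A^k=A_T(s+k\gamma)$, and*

$$Q_N=\mathcal G_{A^1}\mathcal G_{A^2}\cdots\mathcal G_{A^N}1,\qquad \phi_N(s)=\frac{M_0(s)-M_T(s)}{T\,M_T(s+\gamma)\int_0^1Q_N}.$$

1. *For every $N\ge 0$, $\ |\log(\phi_N(s)/\phi(s))|\le aT\,q^N$.*
2. *Let $s\ge1$, $\Lambda\ge aT$, and $L'\ge L$ with $q(L'/L)^\gamma<1$. Let $\hat m_0,\hat m_T$ be positive measures on $(0,L']$ within $BL$ distance $\varepsilon$ of $m_0,m_T$. Compute $\hat\phi_N(s)$ from them by the same formula, truncating each $A^k$ to $[0,\Lambda]$. Then, for small $\varepsilon$ and all $N$,*
$$|\hat\phi_N(s)-\phi(s)|\le C(\varepsilon+q^N),$$
*with $C$ independent of $N$ and $\varepsilon$.*

The formula for $\phi_N$ uses only $\gamma$, $T$ and the two snapshots. The case $N=0$ is a short-time difference quotient. Independent samples of $n$ particles give $\varepsilon=O_P(n^{-1/2})$, so $\phi(s)$ is estimated at the parametric rate for any fixed $T$.

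The last two theorems allow general rates. Say that $m_0$, supported in $(0,L]$, has *edge order* $\beta\in\{0,1,2,\dots\}$ if, in the variable $y=\log(L/x)\in\mathbb R$, the distribution $\partial_y^\beta m_0$ is a finite measure with a nonzero atom at $0$.

An atom at $L$ gives $\beta=0$. A density $u_0\in C^2[0,L]$ gives $\beta=1$ if $u_0(L)>0$, and $\beta=2$ if $u_0(L)=0>u_0'(L)$. These are the three types of data considered in [2].

For $z_0\in(0,1)$, let $|\cdot|_{z_0}$ be the $BL$ norm restricted to test functions vanishing on $(0,z_0]$. For binary kernels, which are symmetric under $z\mapsto1-z$, it is equivalent to the full $BL$ norm when $z_0<1/2$.

**Theorem 4 (optimal stability).** *Fix $T>0$, $z_0\in(0,1)$, a kernel $\kappa$, a datum $m_0$ of edge order $\beta$, and $L'\ge L$. Let $B\ge0$ satisfy $B(L)>0$, with $(x\partial_x)^jB$ bounded on $(0,L']$ for $0\le j\le\beta+1$. There is a constant $C$ such that every solution $\tilde m_t$ on $(0,L']$ with rate $B$ and any kernel $\tilde\kappa$ satisfies*

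$$|\tilde\kappa-\kappa|_{z_0}\le C\varepsilon^{1/(1+\beta)},\qquad \varepsilon=\|\tilde m_0-m_0\|_{BL}+\|\tilde m_T-m_T\|_{BL}.$$

*The exponent is optimal whenever $\kappa$ has a density bounded below on a subinterval of $(z_0,1)$.*

For such data the problem is therefore at worst mildly ill-posed. Near a Dirac mass the rate is $\varepsilon$ rather than $\sqrt\varepsilon$.

**Theorem 5 (arbitrary rate).** *Let $m_0=\delta_L$. Let $B,\tilde B\ge0$ be bounded Borel functions on $(0,L]$ with $B(L)>0$, and let $\kappa,\tilde\kappa$ be kernels. If the two solutions agree at times $0<T_1<T_2$, then $\kappa=\tilde\kappa$, and $B=\tilde B$ almost everywhere for $m_{T_2}$.*

The constants above depend on $T$, and we do not prove stability estimates for $\gamma$.

## 2. Moments

Suppose that $m_0$ has moments of all positive orders. For $s>0$,

$$\partial_tM_t(s)=-\phi(s)M_t(s+\gamma).\tag{1}$$

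The function $\phi$ is positive and increases to $\alpha$. Set

$$\psi_t(s)=\partial_tA_t(s)=\phi(s)\frac{M_t(s+\gamma)}{M_t(s)}.$$

Since $M_t$ is log-convex, $\psi_t$ and $A_t$ increase with $s$. Also $\partial_t\log\psi_t(s)=\psi_t(s)-\psi_t(s+\gamma)\le0$. Hence

$$0<T\psi_T(s)\le A_T(s)\le T\psi_0(s).\tag{2}$$

We shall use one more consequence of log-convexity. Let $F(s)=\int x^s d\nu$ be finite for $s>0$, where $\nu\ge0$ is nonzero and $\sup\operatorname{supp}\nu=z\in(0,\infty]$. Then $(\log F)'$ increases to $\log z$, so

$$F(s+h)/F(s)\to z^h\qquad(s\to\infty,\ h>0).\tag{3}$$

If $z<\infty$, the convergence is locally uniform in $h\ge0$.

Finally, we justify the remark after Theorem 1. For $m_0=\delta_x$, (1) and Jensen's inequality give $\partial_tM_t(s)\le-\phi(s)M_t(s)^{1+\gamma/s}$. Therefore $M_t(k\gamma)\le(k/(\phi(\gamma)t))^k$ for $k\ge1$, uniformly in $x$. Integrating in $x$ shows that every finite-mass solution satisfies $\int e^{cx^\gamma}dm_t<\infty$ for $t>0$ and some $c=c(t)>0$.

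## 3. Proof of Theorem 3

The two snapshots turn (1) into a chain of positive linear relations whose coefficients are known. Put

$$F_k(\tau)=\frac{M_{T(1-\tau)}(s+k\gamma)}{M_T(s+k\gamma)}.$$

Then $F_k(0)=1$ and $F_k(1)=\exp A^k$. By (1), $F_k'$ is a constant multiple of $F_{k+1}$. Therefore

$$F_k=\mathcal G_{A^k}F_{k+1},\qquad \phi(s)=\frac{M_0(s)-M_T(s)}{T\,M_T(s+\gamma)\int_0^1F_1}.\tag{4}$$

By (2), $0<A^k\le aT$.

On positive continuous functions consider Hilbert's projective metric

$$d(F,Q)=\max\log(F/Q)-\min\log(F/Q).$$

Birkhoff's theorem [8] states that a positive linear map whose image has $d$-diameter at most $D$ is Lipschitz for $d$ with constant $\tanh(D/4)$.

Up to a scalar factor, $\mathcal G_A$ is the positive linear map $Q\mapsto\int_0^1Q+(e^A-1)\int_0^\tau Q$. Every function $F$ in its image satisfies $1\le F(\tau')/F(\tau)\le e^A$ for $\tau<\tau'$. The image thus has diameter at most $A$, and each $\mathcal G_{A^k}$ contracts $d$ by the factor $q$. Consequently

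$$d(F_1,Q_N)\le q^Nd(F_{N+1},1)\le aTq^N.$$

Since $F_1(0)=Q_N(0)=1$, we have $|\log(F_1/Q_N)|\le aTq^N$ pointwise. With (4), this proves part 1.

For part 2, the ratio $(1+(e^{\hat A}-1)\theta)/(1+(e^A-1)\theta)$ is monotone in $\theta\in[0,1]$. Hence $d(\mathcal G_{\hat A}Q,\mathcal G_AQ)=|\hat A-A|$, and induction gives

$$d(F_1,\hat Q_N)\le aTq^N+\sum_{k=1}^Nq^{k-1}|\hat A^k-A^k|.\tag{5}$$

Choose $L_-<L$ with $q(L'/L_-)^\gamma<1$. Both true moments of order $s+k\gamma$ are at least $cL_-^{k\gamma}$. Their measurement errors are at most $C(1+k)(L')^{k\gamma}\varepsilon$. The relative errors are thus at most $\rho_k=C(1+k)(L'/L_-)^{k\gamma}\varepsilon$.

It follows that $|\hat A^k-A^k|\le C\rho_k$. For $\rho_k\le1/2$ use the Lipschitz bound on the logarithm, and for $\rho_k>1/2$ use the truncation. The sum in (5) is therefore $O(\varepsilon)$, uniformly in $N$. The remaining three moments in (4) also have error $O(\varepsilon)$. ∎

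## 4. Proof of Theorem 1

### 4.1. Equal exponents

Assume $\gamma=\tilde\gamma$ and $m_T=\tilde m_T$. Put $\ell=\log(\tilde\phi/\phi)$. We must show that $\ell=0$.

By (1), $t\mapsto M_t(s)$ is completely monotone. Bernstein's theorem gives $M_t(s)=\int e^{-t\lambda}\nu_s(d\lambda)$ with $\nu_s\ge0$. (This structure also underlies the factorizations of Bertoin and Yor [9].) Integrating $1=e^{-T\lambda}\sum_n(T\lambda)^n/n!$ against $\nu_s$ yields

$$\sum_{n\ge0}p_n(s)=1,\qquad p_n(s)=\frac{T^n}{n!}\frac{M_T(s+n\gamma)}{M_0(s)}\prod_{j=0}^{n-1}\phi(s+j\gamma)>0.$$

The same identity for the second model reads

$$\sum_{n\ge0}p_n(s)\exp\Big(\sum_{j=0}^{n-1}\ell(s+j\gamma)\Big)=1.\tag{6}$$

**Lemma 6.** *If $\sum_{j\ge0}\ell(s+j\gamma)$ converges in $[-\infty,\infty]$, then $\ell(s)=0$.*

*Proof.* Let $H_k=\exp\sum_{j<k}\ell(s+j\gamma)$. By (6),

$$H_k=\sum_{n\ge0}p_n(s+k\gamma)H_{k+n}.$$

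The sequence $H$ has a limit in $[0,\infty]$, so it attains its supremum or its infimum, say at $k$. All the weights are positive, so $H_{k+n}=H_k$ for all $n$. Since $p_0<1$, downward induction shows that $H$ is constant. In particular $H_1=H_0$. ∎

It now suffices to show that $\ell$ has constant sign for large $s$, or that $\ell(s)=O(s^{-1-\delta})$ for some $\delta>0$.

**Under (H2).** If $\alpha\ne\tilde\alpha$, then $\ell$ has a nonzero limit and we are done. Otherwise $\ell$ has the sign of $D(s)=\int z^{s+1}d(\kappa-\tilde\kappa)$, and $|\ell|\le C|D|$ for $s\ge1$.

In the Hölder case, $D(s)=c_1/s+O(s^{-1-\delta})$ for some $\delta>0$. This suffices whether or not $c_1=0$. In the constant-sign case, either $\kappa-\tilde\kappa$ vanishes near $1$ and $D$ decays exponentially, or the contribution from near $1$ dominates and $D$ eventually has constant sign.

**Under (H1).** We prove that $\ell(s)=O(s^{-2})$ in three steps.

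*Step 1: the weights $p_n(s)$ live on $n\ll s$.* For $s\ge1$, (H1) gives

$$-Cs\le\log M_0(s)\le (s/p)\log s+Cs.$$

Fix $K$ so large that $\theta=\gamma(K+1)/(pK)<1$. By convexity, for large $s$,

$$\log\frac{M_0(s+\gamma)}{M_0(s)}\le\frac{\gamma}{Ks}\log\frac{M_0(s+Ks)}{M_0(s)}\le\theta\log s+C.$$

Thus $\psi_0(s)\le Cs^\theta$. Since $M_T\le M_0$,

$$p_n(s)\le\frac{T^n}{n!}\prod_{j<n}\psi_0(s+j\gamma)\le\Big(\frac{C(s+n\gamma)^\theta}{n}\Big)^n.$$

Fix $\theta'\in(\theta,1)$, let $S$ be large, and put $J=\lceil S^{\theta'}\rceil$. Then $\sum_{n>J}p_n(s)\le2^{-J}$ for $s\in[S,2S]$. The same bound holds for the second model.

*Step 2: $\ell$ almost vanishes in every short window.* For $s\in[S,2S]$, let $\eta$ be the minimum of $|\ell|$ on $[s,s+J\gamma]$. If $\eta>0$, we may exchange the models so that $\ell\ge\eta$ on this interval. Then (6) gives

$$1\ge p_0+(1+\eta)\sum_{n=1}^Jp_n\ge1-2^{-J}+\eta(1-p_0-2^{-J}).$$

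Since $p_0(s)=e^{-A_T(s)}\le e^{-A_T(1)}<1$, we obtain $\eta\le C2^{-J}$.

*Step 3: interpolation.* Put $k=\lceil2\log S\rceil$. Since $kJ=o(S)$, Step 2 provides points $s_1,\dots,s_k\in[S,11S/10]$, at mutual distances at least $1$, where $|\ell|\le C2^{-J}$. The Lagrange polynomial $P$ interpolating $\ell$ at these points satisfies

$$|P(S)|\le CkS^k2^{-J}=O(S^{-2}).$$

On $\operatorname{Re}s\ge1$ we have $|\int z^sd\pi|\le\int z\,d\pi<1$, and likewise for $\tilde\pi$. Hence $\ell$ extends to a bounded holomorphic function there. Hermite's remainder formula gives

$$|\ell(S)-P(S)|\le C\oint_{|w-S|=S/2}\frac{|\ell(w)|}{|w-S|}\prod_{j=1}^k\frac{|S-s_j|}{|w-s_j|}\,|dw|\le C4^{-k}=O(S^{-2}).$$

Thus $\ell(S)=O(S^{-2})$.

Under either hypothesis, Lemma 6 gives $\phi=\tilde\phi$, so the models coincide. It remains to identify $\gamma$.

### 4.2. Unbounded support: two snapshots determine $\gamma$

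Under either hypothesis, $M_0(k\gamma)\le C^kk!$ for $k\ge1$. Suppose that $m_T=\tilde m_T$ and $\{\gamma,\tilde\gamma\}=\{\gamma_1,\gamma_2\}$ with $\gamma_1<\gamma_2$.

Apply the lower bound in (2) to the model with exponent $\gamma_2$, and the upper bound to the other model. For $s\ge1$ this gives $M_T(s+\gamma_2)/M_T(s)\le CM_0(s+\gamma_1)/M_0(s)$. Equivalently,

$$\frac{M_T(s+\gamma_2)}{M_T(s+\gamma_1)}\le C\exp\big(A_T(s+\gamma_1)-A_T(s)\big).$$

The measure $m_T\ge e^{-TB}m_0$ has unbounded support, so the left side tends to infinity by (3). Hence $A_T(s)/s\to\infty$. By (2), $M_0(s+\gamma)/(sM_0(s))\to\infty$. This contradicts $M_0(k\gamma)\le C^kk!$, and part 1 is proved.

### 4.3. Bounded support: three snapshots determine $\gamma$

Let the times be $0<T_1<T_2$. Rescale sizes so that $\sup\operatorname{supp}m_0=1$, and write $\psi=\psi_0$. By (3), $\psi$ increases to $\alpha$. By (1), $|\partial_t^nM_t(s)|\le\alpha^nM_0(s)$, and Taylor's formula gives

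$$e^{-A_t(s)}=\sum_{n\ge0}\frac{(-t)^n}{n!}\prod_{j<n}\psi(s+j\gamma).\tag{7}$$

Thus $A_t(s)\to\alpha t$ as $s\to\infty$, and the data determine $\alpha$.

Say that a positive continuous function has *type* $z\in(0,\infty)$ if it satisfies (3) locally uniformly in $h\ge0$. Types multiply under products and divide under quotients. A sum has the larger of the two types, because a function of smaller type is negligible. The function $\int_0^\gamma F(s+v)\,dv$ has the same type as $F$.

Now

$$\psi'(s)=\psi(s)\Big(\frac{\phi'(s)}{\phi(s)}+\int_0^\gamma(\log M_0)''(s+v)\,dv\Big),$$

where

$$\phi'(s)=\alpha\int z^s|\log z|\,d\pi,\qquad(\log M_0)''(s)=\frac{\iint(xx')^s\log^2(x/x')\,m_0(dx)\,m_0(dx')}{2M_0(s)^2}.$$

The functions $\psi,\phi,M_0$ have type $1$. By (3), $\phi'$ has a type in $(0,1]$. So does the double integral, unless it vanishes identically. Hence $\psi'$ is positive and has some type $z\in(0,1]$. Also $\psi'\to0$, because $\psi'(s)$ is comparable to $\psi(s+1)-\psi(s)$.

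Differentiate (7) in $s$ and divide by $\psi'(s)$. For large $s$ we have $\psi'(s+j\gamma)\le2^j\psi'(s)$ for all $j$, so dominated convergence applies. The limit is $\sum_{n\ge1}\frac{(-t)^n}{n!}\alpha^{n-1}\sum_{j<n}z^{j\gamma}$. Summing this series gives, uniformly for $t\le T_2$,

$$\partial_sA_t(s)=\psi'(s)\big(E(t)+o(1)\big),\qquad E(t)=\int_0^te^{\alpha(1-z^\gamma)v}\,dv.\tag{8}$$

In particular $z$ is the type of $\partial_sA_{T_1}$, so the data determine $z$.

*If $z<1$,* then by (8) the data determine $E(T_2)/E(T_1)$. This ratio is a strictly increasing function of $\alpha(1-z^\gamma)$, so it determines $\gamma$.

*If $z=1$,* then (8) gives $A_t(s+\gamma)-A_t(s)=(\gamma t+o(1))\psi'(s)$. Therefore

$$\partial_tA_t(s)=\psi(s)e^{A_t(s)-A_t(s+\gamma)}=\psi(s)-(\alpha\gamma t+o(1))\psi'(s).$$

Integrating in $t$, we obtain

$$\gamma=\frac{2T_1}{\alpha(T_2-T_1)}\lim_{s\to\infty}\frac{A_{T_1}(s)/T_1-A_{T_2}(s)/T_2}{\partial_sA_{T_1}(s)}.$$

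In both cases $\gamma=\tilde\gamma$, and §4.1 completes the proof. ∎

## 5. Proof of Theorem 2

### 5.1. Two kernels with the same two snapshots

Put $\lambda=1+T$. The construction is motivated by a resonance. A perturbation of the kernel that behaves like $(1-z)^{i\omega}$ acts on large particles with a time factor $(1+t)^{-1-i\omega}$. This factor integrates to zero over $[0,T]$ when $\omega\neq0$ and $\lambda^{i\omega}=1$.

For $\kappa\equiv2$ we have $\phi(s)=s/(s+2)$. The solution [10] is $u=\partial_x^2(e^{-tx}v_0)$, where $v_0$ is the polynomial multiple of $e^{-x}$ with $v_0''=x^4e^{-x}$. So $u(T,x)$ is $e^{-\lambda x}$ times a real quartic with leading coefficient $\lambda^2$. It follows that

$$M_0(s)=\Gamma(s+6),\qquad r(s):=\frac{M_T(s)}{M_0(s)}=\lambda^{-s-4}\Big(1+\sum_{j=2}^5\frac{b_j}{s+j}\Big),\qquad b_j\in\mathbb R.$$

We construct a second solution of (1) with the same ratio $r$, and then convert it into a kernel.

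**Step 1: a functional equation.** Consider

$$g(\lambda\xi)=g(\xi)+\int_0^\xi R(\xi,\xi')g(\xi')\,d\xi',\qquad R(\xi,\xi')=\sum_{j=2}^5b_j(1+\xi)^{4-j}(1+\xi')^{j-5}.\tag{9}$$

For each $\omega>0$ with $\lambda^{i\omega}=1$, we seek a solution $g_\omega=\xi^{i\omega}f(\xi)$ with $f(0)=1$. The equation becomes

$$f(\lambda\xi)=f(\xi)+\xi\int_0^1R(\xi,v\xi)v^{i\omega}f(v\xi)\,dv.\tag{10}$$

With $f=1+\xi f_1$, it reads

$$\lambda f_1(\lambda\xi)=f_1(\xi)+\int_0^1R(\xi,v\xi)v^{i\omega}\big(1+v\xi f_1(v\xi)\big)\,dv.$$

On bounded holomorphic functions in $|\xi|<\delta$, this is a fixed point problem with Lipschitz constant at most $(1+C\delta)/\lambda$. It is solvable for small $\delta$. Equation (10) then extends $f$ holomorphically to $\operatorname{Re}\xi>0$, enlarging the radius by a factor $\lambda$ at each step.

In that half-plane, $|R(\xi,v\xi)|\le C(1+|\xi|)^2(1+v|\xi|)^{-3}$. Let $D(\rho)$ be the supremum there of $|f(\xi)|/(1+|\xi|)^3$ over $|\xi|\le\rho$. Then (10) gives $D(\lambda\rho)\le CD(\rho)$. So $g_\omega$ has polynomial growth in the half-plane.

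**Step 2: removing poles.** Let $g$ be a finite real combination of the functions $\operatorname{Re}g_\omega$ on $(0,\infty)$. It solves (9). For large $\operatorname{Re}s$, put

$$Z_t(s)=\int_0^\infty(1+t+\xi)^{-s-5}g(\xi)\,d\xi,\qquad Z=Z_0.$$

Integrate (9) against $(1+\xi)^{-s-5}$. The left side gives $\lambda^{s+4}Z_T(s)$. By Fubini's theorem, the $j$-th term of $R$ gives $b_jZ(s)/(s+j)$. Hence

$$Z_T=rZ.\tag{11}$$

Taylor's formula in $t$ now yields

$$(r(s)-1)Z(s)=\sum_{k=1}^{n-1}\binom{-s-5}{k}T^kZ(s+k)+n\binom{-s-5}{n}\int_0^T(T-t)^{n-1}Z_t(s+n)\,dt.$$

For large $n$, the last term is holomorphic and polynomially bounded on $\operatorname{Re}s\ge-7/2$. In this half-plane $\limsup_{|s|\to\infty}|r(s)|<1$. So $1/(r-1)$ has finitely many poles there and is bounded at infinity.

Moving left one unit at a time, we continue $Z$ meromorphically to $\operatorname{Re}s>-7/2$, with polynomial growth at infinity. Its poles lie in a finite set and have bounded orders. Neither the set nor the bound depends on $g$.

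The space of admissible $g$ is infinite-dimensional, because $\operatorname{Re}g_\omega(\xi)=\cos(\omega\log\xi)+O(\xi)$ at $0$. By imposing finitely many linear conditions, we can therefore fix $g\ne0$ such that $Z$ is holomorphic on $\operatorname{Re}s>-7/2$ and $Z(-2)=0$.

**Step 3: decay.** Write $Z(s)=\int_0^\infty e^{-(s+4)y}g(e^y-1)\,dy$. Near $0$, the function $g(e^y-1)$ is a finite sum of terms $y^{\pm i\omega}$ times analytic functions. At infinity, Cauchy's estimates show that all its derivatives are $O(e^{cy})$, with one exponent $c$.

Subtract the terms $y^{j\pm i\omega}$, $0\le j<n$, of its expansion at $0$, and integrate by parts $n$ times. This gives

$$Z(s)=Y_n(s)+O(|s|^{-n})\qquad(\operatorname{Re}s\ge\sigma_0).$$

Here $\sigma_0$ does not depend on $n$, and $Y_n$ is a finite combination of the functions $(s+4)^{-1-j\pm i\omega}$.

On the strip $-3\le\operatorname{Re}s\le\sigma_0$, the function $Z-Y_n$ has polynomial growth of a degree independent of $n$. By the Phragmén–Lindelöf theorem, the growth exponent in the strip is at most the linear interpolation of the exponents on its edges. Taking $n$ large gives $Z-Y_n=O((1+|s|)^{-3})$ on $\operatorname{Re}s\ge-5/2$.

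Set $h(s)=s(s+1)Z(s)/(s+5)$. Differentiating $Y_n$ directly and applying Cauchy's estimates to $Z-Y_n$, we obtain

$$|h^{(j)}(s)|\le C(1+|s|)^{-j}\qquad(j=0,1,2,\ \operatorname{Re}s\ge-9/4).\tag{12}$$

Moreover $h\not\equiv0$, and $h(0)=h(-1)=h(-2)=0$.

**Step 4: the kernel.** For small $\epsilon>0$, define

$$H=1+\epsilon h,\qquad\tilde\phi(s)=\phi(s)\frac{H(s+1)}{H(s)},$$

$$\Phi(s)=\phi(s)-\tilde\phi(s)=-\epsilon\,\frac{s}{s+2}\,\frac{h(s+1)-h(s)}{H(s)}.$$

The singularity of $\Phi$ at $-2$ is removable, and $\Phi(0)=\Phi(-1)=0$. Also $\Phi\not\equiv0$. Otherwise $h$ would be periodic, hence constant by (12), hence zero. By (12),

$$|\Phi(s)|\le\frac{C\epsilon}{1+|s|},\qquad|\Phi'(s)|\le\frac{C\epsilon}{(1+|s|)^2}\qquad(\operatorname{Re}s\ge-2).$$

The Paley–Wiener theorem gives $\Phi(s)=\int_0^\infty e^{-sy}G(y)\,dy$ for a real function $G$. Inverting $\Phi'$ on a line $\operatorname{Re}s=c\ge-2$ gives

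$$y|G(y)|\le C\epsilon\,e^{cy}/(1+|c|).$$

Take $c=1/y$ for $y\le1$ and $c=-2$ for $y\ge1$. We get $|G(y)|\le C\epsilon e^{-2y}$ for all $y>0$.

Define $\tilde\kappa(z)=2+z^{-2}G(-\log z)$. Then $0<\|\tilde\kappa-2\|_\infty\le C\epsilon$, and $\int z^{s+1}\tilde\kappa\,dz=1-\tilde\phi(s)$. The values $s=0$ and $s=-1$ give $\int z\tilde\kappa=1$ and $\int\tilde\kappa=2$. So $\tilde\kappa$ is a kernel for small $\epsilon$.

**Step 5: the snapshots agree.** For large real $s$, put $W_t(s)=s(s+1)\Gamma(s+5)Z_t(s)$. Then $\partial_tW_t(s)=-\phi(s)W_t(s+1)$ and $W_0=hM_0$. By (11), $W_T=hM_T$. Thus

$$M^*_t(s)=\frac{M_t(s)+\epsilon W_t(s)}{H(s)}$$

satisfies $\partial_tM_t^*(s)=-\tilde\phi(s)M_t^*(s+1)$, with $M_0^*=M_0$ and $M_T^*=M_T$.

The moments $\tilde M_t(s)$ of the solution with kernel $\tilde\kappa$ satisfy the same system with the same initial values. So $M^*_t(s)$ and $\tilde M_t(s)$ have the same Taylor series at $t=0$. Both are real-analytic on $t\ge0$. For $\tilde M$ this follows from $|\partial_t^n\tilde M_t(s)|\le\Gamma(s+n+6)$. Hence $\tilde M_T(s)=M_T(s)$ for all large $s$, and $\tilde m_T=m_T$. ∎

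### 5.2. Two snapshots need not determine $\gamma$

Let $w(y)=e^{-2y}(1+y)^{-2}$ on $(0,\infty)$, so that $w*w\le C_0w$. Consider the functions $c+\int_0^\infty e^{-sy}f(y)\,dy$ on $s\ge0$, with norm $|c|+C_0\|f/w\|_\infty$. They form a real Banach algebra, in which the shifts $s\mapsto s+h$, $h\ge0$, have norm at most $1$.

For $m_0=\delta_1$, formula (7) reads

$$\frac{1-M_T}{T}=\phi+\mathcal N_\gamma(\phi),\qquad\mathcal N_\gamma(\phi)=\sum_{n\ge2}\frac{(-T)^{n-1}}{n!}\prod_{j<n}\phi(\cdot+j\gamma).$$

On bounded sets, $\mathcal N_\gamma$ has norm and Lipschitz constant $O(T)$.

Take $\phi(s)=1-\int e^{-sy}w\,dy/\int w\,dy$. For small $T$, the contraction principle gives a solution $\tilde\phi=\phi+O(T)$ of

$$\tilde\phi+\mathcal N_{\tilde\gamma}(\tilde\phi)=\phi+\mathcal N_\gamma(\phi).$$

Then $\tilde\phi=\tilde\alpha-\int e^{-sy}f\,dy$, with $\tilde\alpha>0$ and $f$ between two positive multiples of $w$. At $s=0$ the equation gives $\tilde\phi(0)(1+O(T))=0$. Hence $f/\tilde\alpha$ is a probability density for $y=-\log z$. It defines a finite kernel because $\int e^yf\,dy<\infty$. The two models have the same $M_T$. ∎

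## 6. General rates

We now use the variable $y=\log(L/x)$. Write $b(y)=B(x)$ and $b_0=b(0)$, and regard $\pi$ as a measure in the variable $-\log z>0$. The solution is $m_t=S_tm_0$, where

$$S_t=e^{t\mathcal L},\qquad\mathcal L\nu=-b\nu+\pi*(b\nu).$$

We use exponential weights, as is standard for Volterra equations. Let $I\nu$ be the measure with density $\nu((-\infty,y])$. For $\sigma\ge1$ put

$$\|\nu\|_\sigma=\int e^{-\sigma y}d|\nu|,\qquad[\nu]_\sigma=\|I\nu\|_\sigma\le\sigma^{-1}\|\nu\|_\sigma.$$

In both norms, convolution with $\rho$ has operator norm at most $\|\rho\|_\sigma$. Multiplication by $g$ has norm at most $\|g\|_\infty$ in the first. In the second it has norm at most $\|g\|_\infty+\|g'\|_\infty$, because $I(g\nu)=gI\nu-I(g'I\nu)$.

Duhamel's formula therefore gives, on bounded time intervals,

$$\|S_t\|\le C,\qquad\|S_t-e^{-tb}\|\le C\|\pi\|_\sigma,\tag{13}$$

with $C$ independent of $\sigma$ and $\pi$. This holds in the first norm if $b$ is bounded, and in the second if $b$ is also Lipschitz. Note that $\|\pi\|_\sigma\to0$ as $\sigma\to\infty$. Throughout, $\Delta=\tilde\pi-\pi$.

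### 6.1. Proof of Theorem 4

Constants do not depend on $\tilde\kappa$ or $\tilde m_0$. Until $\sigma$ is fixed in Step 4, they depend on $\sigma$ only when written $C_\sigma$.

**Step 1: reduction to equal initial data.** If $\nu$ is carried by $x\le L'$, then

$$[\nu]_1=L^{-1}\int_0^{L'}|\nu(\{x'\ge x\})|\,dx\le C\|\nu\|_{BL},\qquad[\nu]_\sigma\le C_\sigma[\nu]_1.$$

The bounds (13) also hold on the half-line $y\ge\log(L/L')$. Hence $D=\tilde S_Tm_0-m_T$ satisfies $[D]_\sigma\le C_\sigma\varepsilon$.

**Step 2: $\tilde\pi$ has little mass near $0$.** We have

$$S_Tm_0-e^{-Tb}m_0=\int_0^TS_{T-t}\big(\pi*(be^{-tb}m_0)\big)\,dt.$$

For $\nu\ge0$ and $t\le T$, $\ e^{-T\|b\|_\infty}\|\nu\|_\sigma\le\|S_t\nu\|_\sigma\le\|\nu\|_\sigma$. So the left side above is a positive measure whose norm $\|\cdot\|_\sigma$ is comparable to $\|\pi\|_\sigma\|bm_0\|_\sigma$, uniformly in $\sigma$.

The same holds with $\tilde\pi$ in place of $\pi$. The two norms differ by $|\int e^{-\sigma y}dD|\le\sigma[D]_\sigma$. Therefore

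$$\|\tilde\pi\|_\sigma\le C\|\pi\|_\sigma+C_\sigma\varepsilon.\tag{14}$$

**Step 3: the edge of the solution.** By Leibniz's rule,

$$\partial^\beta(g\nu)=g\,\partial^\beta\nu+\sum_{j=1}^\beta\binom\beta jg^{(j)}I^j\partial^\beta\nu.$$

So (13) also holds in the norm $\|\partial^\beta\nu\|_\sigma$. It follows that

$$\|\partial^\beta(bm_t)-be^{-tb}\partial^\beta m_0\|_\sigma\le C(\|\pi\|_\sigma+\sigma^{-1}).$$

Let $c\ne0$ be the mass of $\partial^\beta m_0$ at $0$. Then

$$\partial^\beta(bm_t)=cb_0e^{-tb_0}\delta_0+\nu_t,\qquad\rho(\sigma):=\sup_{t\le T}\|\nu_t\|_\sigma\to0\quad(\sigma\to\infty).$$

**Step 4: inversion.** By Duhamel's formula,

$$D=\int_0^T\tilde S_{T-t}\big(\Delta*(bm_t)\big)dt=\int_0^T\tilde S_{T-t}\big(I^\beta\Delta*\partial^\beta(bm_t)\big)dt.\tag{15}$$

Put $g=cb_0\int_0^Te^{-(T-t)b-tb_0}dt$. By (13) and Step 3,

$$[D-gI^\beta\Delta]_\sigma\le C\big(\|\tilde\pi\|_\sigma+\rho(\sigma)\big)[I^\beta\Delta]_\sigma.$$

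The function $1/g$ is bounded and Lipschitz. Using (14), we find

$$[I^\beta\Delta]_\sigma\le C_\sigma\varepsilon+C\big(\|\pi\|_\sigma+\rho(\sigma)+C_\sigma\varepsilon\big)[I^\beta\Delta]_\sigma.$$

Fix $\sigma$ large, and then $\varepsilon_0$ small. For $\varepsilon\le\varepsilon_0$ the last term is absorbed, which gives $\|I^{\beta+1}\Delta\|_\sigma\le C\varepsilon$.

**Step 5: interpolation.** Let $\varphi$ be a test function for $|\cdot|_{z_0}$. Then $\int\varphi\,d(\tilde\kappa-\kappa)=\int\chi\,d\Delta$, where $\chi(y)=e^y\varphi(e^{-y})$. The function $\chi$ has Lipschitz constant at most $C$ and vanishes for $y\ge-\log z_0$.

Extend $\chi$ by a constant to $y<0$, and mollify it at scale $\eta\le1$. Integrating the mollified part by parts $\beta+1$ times gives

$$\Big|\int\chi\,d\Delta\Big|\le C\eta+C\eta^{-\beta}\varepsilon.$$

Choose $\eta=\varepsilon^{1/(1+\beta)}$. For $\varepsilon>\varepsilon_0$, the trivial bound $|\tilde\kappa-\kappa|_{z_0}\le2/z_0$ suffices.

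**Optimality.** Let $\vartheta\ne0$ be smooth and supported in an interval of $(0,-\log z_0)$ on which $\pi$ has a density bounded below. Take $\tilde m_0=m_0$ and

$$\Delta=c_1\eta^{\beta+1}\partial^{\beta+1}\big(\vartheta(y)\sin(y/\eta)\big).$$

For a small fixed $c_1>0$ and all small $\eta$, the measure $\pi+\Delta$ is a probability measure and defines a kernel. The measure $D$ has total mass zero, so $\varepsilon=\|D\|_{BL}\le L[D]_1$. By (15), $\varepsilon\le C[I^\beta\Delta]_1\le C\eta^{\beta+1}$.

On the other hand, the functions $\chi=\eta\Delta$ are uniformly bounded and Lipschitz, and $\int\chi\,d\Delta\ge c_2\eta$. Hence $|\tilde\kappa-\kappa|_{z_0}\ge c_3\eta\ge c_4\varepsilon^{1/(1+\beta)}$. ∎

### 6.2. Proof of Theorem 5

Here $m_0=\delta_0$. The atom of $m_t$ at $0$ has mass $e^{-b_0t}$, so $\tilde b(0)=b_0$. Write

$$m_t=e^{-b_0t}(\delta_0+n_t),\qquad\bar n=\int_0^{T_2}n_t\,dt,$$

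where $n_t$ is carried by $y>0$. Since $m_{t+h}=S_tm_h\ge e^{-b_0h}m_t$, the measures $n_t$ increase with $t$.

Let $\Lambda=\sup b$. The operator $\mathcal L+\Lambda$ is positive. Hence $e^{(\Lambda-b_0)t}n_t$ is a power series in $t$ with no constant term, whose coefficients are positive measures. In particular $e^{(\Lambda-b_0)t}n_t/t$ increases with $t$.

It follows that $n_t=\theta_t\bar n$, where for $\bar n$-almost every $y$ the function $t\mapsto\theta_t(y)$ is continuous and nondecreasing, and

$$\int_0^{T_2}\theta_t\,dt=1,\qquad\theta_t\le Ct\quad(t\le T_2/2).\tag{16}$$

The constant $C$ does not depend on $y$.

Put $\zeta=(\tilde b-b)\bar n$ and $X_\sigma=\|\Delta\|_\sigma+\|\zeta\|_\sigma$. For $i=1,2$, Duhamel's formula gives

$$0=\int_0^{T_i}\tilde S_{T_i-t}\Big(\Delta*(bm_t)-(\delta_0-\tilde\pi)*(e^{-b_0t}\theta_t\zeta)\Big)dt.$$

As $\sigma\to\infty$, both $\|\tilde\pi\|_\sigma$ and $\|n_{T_2}\|_\sigma$ tend to zero. Apply (13) and (16), and multiply by $e^{T_i\tilde b}$. In the norm $\|\cdot\|_\sigma$ we obtain

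$$\int_0^{T_i}e^{(\tilde b-b_0)t}\,(b_0\Delta-\theta_t\zeta)\,dt=o(X_\sigma).$$

By subtraction, the same holds for the integral over $[T_1,T_2]$.

Let $\Theta_1(y)$ and $\Theta_2(y)$ be the averages of $\theta_t(y)$ over $[0,T_1]$ and $[T_1,T_2]$, with weight $e^{(\tilde b(y)-b_0)t}$. This weight is bounded above and below, so

$$\|b_0\Delta-\Theta_i\zeta\|_\sigma=o(X_\sigma),\qquad i=1,2.\tag{17}$$

By (16), the functions $\Theta_i$ are bounded. By monotonicity of $\theta_t$ and (16),

$$\Theta_2-\Theta_1\ge c\int_0^{T_2}|\theta_t-\theta_{T_1}|\,dt\ge\frac c2\int_0^{T_2}\Big|\theta_t-\frac1{T_2}\Big|\,dt\ge c'>0.$$

Subtracting the two relations (17) gives $\|\zeta\|_\sigma=o(X_\sigma)$, and then $\|\Delta\|_\sigma=o(X_\sigma)$. Hence $X_\sigma=0$ for large $\sigma$. Thus $\tilde\pi=\pi$, and $\tilde b=b$ almost everywhere for $\delta_0+\bar n$, and so for $m_{T_2}$. ∎

## References

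1. M. Doumic, M. Escobedo, M. Tournus, *Estimating the division rate and kernel in the fragmentation equation*, Ann. Inst. H. Poincaré C 35 (2018). arXiv:1804.08945.
2. M. Doumic, M. Escobedo, M. Tournus, *An inverse problem: recovering the fragmentation kernel from the short-time behaviour of the fragmentation equation*, Ann. H. Lebesgue 7 (2024), 621–671. arXiv:2112.10423.
3. M. Doumic, *Moments approaches for asymptotic inverse problems of depolymerisation and fragmentation systems*, Journées EDP (2023), Exp. 4. arXiv:2407.04312.
4. O. Alomari, P. B. Dubovski, *Recovery of the integral kernel in the kinetic fragmentation equation*, Inverse Probl. Sci. Eng. 21 (2013).
5. V. H. Hoang, T. M. Pham Ngoc, V. Rivoirard, V. C. Tran, *Nonparametric estimation of the fragmentation kernel based on a PDE stationary distribution approximation*. arXiv:1710.09172.
6. M. Hoffmann, N. Krell, *Statistical analysis of self-similar conservative fragmentation chains*, Bernoulli 17 (2011). arXiv:0803.0879.
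7. B. Buchmann, R. Grübel, *Decompounding: an estimation problem for Poisson random sums*, Ann. Statist. 31 (2003).
8. G. Birkhoff, *Extensions of Jentzsch's theorem*, Trans. Amer. Math. Soc. 85 (1957). See also S. P. Eveson, R. D. Nussbaum, *An elementary proof of the Birkhoff–Hopf theorem*, Math. Proc. Cambridge Philos. Soc. 117 (1995).
9. J. Bertoin, M. Yor, *On subordinators, self-similar Markov processes and some factorizations of the exponential variable*, Electron. Commun. Probab. 6 (2001).
10. R. M. Ziff, E. D. McGrady, *The kinetics of cluster fragmentation and depolymerisation*, J. Phys. A 18 (1985).
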